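\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{hyperref}
\newcommand{\GG}{{\cal G}}
\newcommand{\RR}{{\cal R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A short proof that hyperbolicity is a local property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, with a smaller size bound, of the theorem of Dvo\v{r}\'ak and Postle
that hyperbolicity of a class of graphs on surfaces can be verified on disks of bounded size.
\end{abstract}

\section{Introduction}

{\bf Coloring by Finite Inspection.} Many results on coloring graphs on surfaces rest on one
inequality: the number of vertices that a minimal non-colorable graph has inside a disk is at most
linear in the number it has on the boundary.  Postle and Thomas~\cite{PT} call a class with this
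property \emph{hyperbolic}, and they developed its structural and algorithmic consequences.
Dvo\v{r}\'ak and Postle~\cite{DP} showed that, up to an arbitrarily small loss in the constant, the
inequality only needs to be checked for disks of bounded size.  As they point out, theorems such as
the $5$-choosability of planar graphs~\cite{Tho} can therefore in principle be proved by a finite
search.  In this note, we give a simpler proof of their result.

\vskip.1in

\noindent{\bf Hyperbolicity.} We use the terminology of~\cite{DP}.  Graphs are finite and may have
loops and parallel edges, and logarithms are natural.  Let $G$ be a graph drawn in a surface,
possibly with boundary.  A second graph drawn in the same surface is \emph{$G$-normal} if the two
drawings meet only in common vertices.

\begin{definition}
A \emph{$G$-disk} is a face $\Delta$ of a $G$-normal graph such that $\Delta$ is homeomorphic to an
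open disk and its closure contains a vertex of $G$.  We write $\partial_G\Delta$ for the number of
visits of the facial walk of $\Delta$ to vertices of $G$, counted with multiplicity.
The \emph{size} of $\Delta$ is $|V(G)\cap\Delta|+\partial_G\Delta$.
\end{definition}

A class $\GG$ of graphs drawn in surfaces is \emph{hyperbolic with Cheeger constant $c$} if
\begin{equation}\label{eq-hyp}
|V(G)\cap\Delta|\le c(\partial_G\Delta-1)
\end{equation}
for all $G\in\GG$ and all $G$-disks $\Delta$.  We add the words \emph{up to size $t$} when
(\ref{eq-hyp}) is required only for $G$-disks of size at most $t$.

\vskip.1in

\noindent{\bf Earlier Results.} The theorem in question is the following.

\begin{theorem}[Dvo\v{r}\'ak and Postle~\cite{DP}]\label{thm-dp}
Let $c,\varepsilon>0$ and
$b=\tfrac{2(c+1)(c+1+\varepsilon)(45c+45\varepsilon+81)}{\varepsilon}$.
Every class that is hyperbolic with Cheeger constant $c$ up to size $\lceil 2b\log b\rceil$
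is hyperbolic with Cheeger constant $c+\varepsilon$.
\end{theorem}

The proof in~\cite{DP} finds a balanced separator of logarithmic size in a minimal counterexample
and passes to a side whose ratio of boundary to size is not much worse.  It repeats this step until
the disk is small, and then bounds the errors accumulated over all the scales.
The counterpart of Theorem~\ref{thm-dp} in group theory is the local-to-global principle of
Gromov~\cite{Gro}; see also Papasoglu~\cite{Pap}.  Ollivier~\cite{Oll} proved a version of this
principle with a small loss in the constant, likewise by bisecting and summing errors over the scales.

\vskip.1in

\noindent{\bf Main Result.} We prove Theorem~\ref{thm-dp} in the following form.

\begin{theorem}\label{thm-main}
Let $c,\varepsilon>0$, and let $\alpha=2c+1$, $\beta=\alpha+2\varepsilon$ and
$q=2\alpha\beta/\varepsilon$.  Every class that is hyperbolic with Cheeger constant $c$ up to size
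$t=\lceil 4(\beta+2)q\log q\rceil$ is hyperbolic with Cheeger constant $c+\varepsilon$.
\end{theorem}

This implies Theorem~\ref{thm-dp}.  Indeed, $q>4$ since $\beta>2\varepsilon$, while
$\alpha<2(c+1)$ and $\beta<2(c+1+\varepsilon)$ give
$$q<2(\beta+2)q<\frac{2(c+1)(c+1+\varepsilon)(16c+16\varepsilon+24)}{\varepsilon}<b,$$
and so $t\le\lceil 2b\log b\rceil$.

Our proof needs no balanced separators and works at a single scale.  We triangulate a minimal
counterexample, cut all of it into small disks at once, and add up (\ref{eq-hyp}) over the pieces.
The cuts run along shortest paths to the boundary.  Some of these paths may be long, but an edge
contributes only twice to the total perimeter of the pieces, however many paths use it.  Hence only
the \emph{union} of the paths matters.  This union is small near the boundary because there are few
paths, and it is small far from the boundary because there are few vertices.

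The ingredients are known.  Pairing a breadth-first tree with its dual tree is the method of Lipton
and Tarjan~\cite{LT}, also used in~\cite{DP}, and fundamental cycles have been used to cut an
embedded graph into many parts by Aleksandrov and Djidjev~\cite{AD}.  Exponential decay with the
distance from the boundary appears in~\cite{Oll,PT,DP}, and we follow Ollivier in proving it by
counting faces.  Postle~\cite{Pos} found reducible configurations by breaking a graph into bounded
pieces and counting, with the pieces supplied by recursive use of a separator theorem.
What we add is the count of the union of the paths, which removes the recursion.

\vskip.1in

We need some notation.  A \emph{triangulated disk} is a connected plane graph $T$ whose outer face
is bounded by a cycle $K$ (possibly of length one or two) and whose inner faces, the
\emph{triangles}, have facial walks of length three.  The \emph{depth} of a vertex is its distance
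from $K$.  A \emph{frame} is a connected subgraph of $T$ containing $K$, and a \emph{region} is an
inner face of a frame; thus every region $R$ is an open disk.  Let $a(R)$ and $n(R)$ be the numbers
of triangles and vertices of $T$ in this open disk, and let $p(R)$ be the length of its facial walk.
If $R$ contains $e$ edges, then $3a(R)=2e+p(R)$, and $n(R)-e+a(R)=1$ by Euler's formula.  Therefore
\begin{equation}\label{eq-euler}
a(R)=2n(R)+p(R)-2,
\end{equation}
and so for every real number $\gamma$,
\begin{equation}\label{eq-area}
n(R)\le\gamma(p(R)-1)\quad\Longleftrightarrow\quad a(R)+1\le(2\gamma+1)(p(R)-1).
\end{equation}

\section{Hyperbolicity}

We start by cutting an arbitrary triangulated disk into small regions.

\begin{lemma}\label{lemma-cut}
Let $r$ and $s$ be positive integers, and let $T$ be a triangulated disk with outer cycle $K$,
with $A$ triangles, and with $N$ vertices of depth greater than $r$.  Then $T$ has a frame $H$ with
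at most $(2r+1)A/s+N$ edges outside $K$ such that each inner face of $H$ contains fewer than $2s$
triangles.
\end{lemma}
\begin{proof}
For each vertex not in $K$, choose an edge to a neighbor of smaller depth, and let $F$ be the forest
formed by these edges.  Together with all but one of the edges of $K$, they form a spanning tree of
$T$.  The duals of the remaining edges form a spanning tree of the dual graph, in which the outer
face is a leaf.  Deleting this leaf, we obtain a tree $T^\star$ of maximum degree at most three on
the $A$ triangles.

Root $T^\star$ at a leaf.  As long as at least $2s$ nodes remain, take a lowest node whose subtree
has at least $s$ nodes.  This subtree has at most $1+2(s-1)<2s$ nodes, and we detach it by deleting
one edge.  After at most $A/s$ deletions, all components have fewer than $2s$ nodes.  Let $X$ be the
set of edges of $T$ dual to the deleted ones, so that the components correspond to the inner faces
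of $K\cup F\cup X$.

Let $H$ consist of $K$, $X$, and the paths in $F$ from the ends of the edges of $X$ to $K$.
The graph $K\cup F\cup X$ arises from $H$ by repeatedly adding pendant edges, which splits no face.
Hence each inner face of $H$ contains fewer than $2s$ triangles.  Each of the at most $2|X|$ paths
uses at most $r$ edges chosen for vertices of depth at most $r$, and $F$ has only $N$ other edges.
Thus $H$ has at most $|X|+2r|X|+N$ edges outside $K$.
\end{proof}

Next, we show that a linear isoperimetric inequality makes $N$ small.

\begin{lemma}\label{lemma-deep}
Let $T$ be a triangulated disk with $A$ triangles, and let $\beta>1$.  Suppose that
$a(R)\le\beta p(R)$ for every region $R$ containing no vertex of depth one.  Then for every positive
integer $r$, at most $(1-1/\beta)^{r-1}A$ vertices have depth greater than $r$.
\end{lemma}
\begin{proof}
For $i\ge1$, let $H_i$ be the frame induced by the vertices of depth at most $i$, and let $\RR_i$ be
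the set of its inner faces that contain a vertex.  A triangle lies in a member of $\RR_i$ exactly
when it has a vertex of depth greater than $i$; let $A_i$ be the number of such triangles.
If one of them has a side in $H_i$, then the opposite vertex has depth $i+1$.  Hence this triangle
has no other side in $H_i$, and it is not counted by $A_{i+1}$.  It follows that
$$A_i=\sum_{R\in\RR_i}a(R)\le\beta\sum_{R\in\RR_i}p(R)\le\beta(A_i-A_{i+1}).$$
Thus $A_{i+1}\le(1-1/\beta)A_i$, and $A_r\le(1-1/\beta)^{r-1}A$.  Finally, (\ref{eq-euler}) gives
$n(R)\le a(R)$ for $R\in\RR_r$, so at most $A_r$ vertices have depth greater than $r$.
\end{proof}

It remains to apply the two lemmas to a minimal counterexample.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose that some graph $G$ in the class has a $G$-disk $\Delta$ with $n>(c+\varepsilon)(k-1)$,
where $n=|V(G)\cap\Delta|$ and $k=\partial_G\Delta$, and choose $\Delta$ with $n$ minimum.
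If $k=0$, then $\Delta$ violates (\ref{eq-hyp}), and so $n>t\ge 1$.  Slitting $\Delta$ along a curve
from its boundary to a vertex of $G$, otherwise disjoint from $G$, then gives a counterexample with
$n-1$ vertices inside and one on the boundary.  Hence $k\ge1$, and consequently $n\ge1$.

We first triangulate $\Delta$.  Cut it out along its facial walk\footnote{If $\Delta$ is a sphere
minus a point, first attach to this point a short pendant edge avoiding $G$; this changes neither
$n$ nor $k$.} and regard the boundary of the resulting closed disk as a cycle $K$ of length $k$.
To $K$ and the part of $G$ in $\Delta$, add edges until the graph is connected and no inner face is
longer than three.  Push the edges outside $K$ slightly aside, so that they meet the original drawing
of $G$ only in their ends.  While some inner face has length one or two, delete one of its edges not
in $K$ (there is one, since $n\ge1$); this preserves connectivity and creates no face longer than
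three.  We obtain a triangulated disk $T$, say with $A$ triangles.  Any of its edges outside $K$ can
be added to the $G$-normal graph defining $\Delta$ while keeping that graph $G$-normal.  Hence every
region $R$ of $T$ is a $G$-disk, with $|V(G)\cap R|=n(R)$ and $\partial_GR=p(R)$.
By (\ref{eq-area}) applied to the interior of $K$,
\begin{equation}\label{eq-bad}
\beta(k-1)<A+1.
\end{equation}

Let $r=\lceil\beta\log q\rceil+1$ and $s=\lceil(2r+1)q\rceil$.  A region containing no vertex of
depth one contains fewer than $n$ vertices, so by the minimality of $n$ and (\ref{eq-area}), the
hypothesis of Lemma~\ref{lemma-deep} holds.  Thus at most $(1-1/\beta)^{r-1}A\le A/q$ vertices have
depth greater than $r$.  Lemma~\ref{lemma-cut} now gives a frame $H$ with
$$m\le\frac{(2r+1)A}{s}+\frac{A}{q}\le\frac{2A}{q}=\frac{\varepsilon A}{\alpha\beta}$$
edges outside $K$.  By (\ref{eq-euler}), each inner face $R$ of $H$ has size
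$$n(R)+p(R)\le a(R)+2\le 2s+1\le(4\beta\log q+10)q+3\le t,$$
where the last inequality holds since $q>4$ and $8\log 4>11$.  Hence these faces satisfy
(\ref{eq-hyp}), that is, $a(R)+1\le\alpha(p(R)-1)$.  Together they contain $A$ triangles, and their
facial walks have total length $k+2m$.  Summing over them and using (\ref{eq-bad}), we obtain
$$A+1\le\alpha(k-1)+2\alpha m<\frac{\alpha}{\beta}(A+1)+\frac{2\varepsilon}{\beta}A<A+1,$$
which is a contradiction.
\end{proof}

\section{Further Remarks: The Size Bound}

The bound of Theorem~\ref{thm-main} improves that of Theorem~\ref{thm-dp} only by a constant factor.
For $c=\varepsilon=5$, the formula of Theorem~\ref{thm-dp} gives about $268\,000$, which
Dvo\v{r}\'ak and Postle~\cite{DP} lower to less than $90\,000$ by a closer analysis of their proof.
Theorem~\ref{thm-main} gives less than $38\,500$.  This is still far too large for an exhaustive
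search.

Dvo\v{r}\'ak and Postle also give a finite test for a hyperbolic class to be strongly hyperbolic,
which concerns cylinders rather than disks.  That result assumes hyperbolicity and has a separate
short proof, and we do not revisit it here.

\end{document}
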